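\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\stmt}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip\noindent{\bf {\em Proof.}} }
\numberwithin{equation}{section}

\begin{document}

\title[Perturbations of $n$-tuples in Semifinite Algebras]{Normed Ideal Perturbations of $n$-tuples \\ in Semifinite von Neumann Algebras: \\ The Kato--Rosenblum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
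We prove an existence theorem for wave operators for commuting $n$-tuples of hermitian elements of a semifinite von Neumann algebra, under perturbations from symmetric operator spaces. For the Lorentz space $L_{n,1}$ we identify the part which is preserved as the norm absolutely continuous part. This gives the Kato--Rosenblum theorem for $n$-tuples asked for by Ber, Sukochev, Zanin and Zhao. In a II$_\infty$ factor we obtain a real-valued multiplicity function, which classifies modulo $L_{n,1}$ the $n$-tuples with a given purely essential spectrum.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

By a theorem of Voiculescu \cite{13}, two $n$-tuples of commuting hermitian operators which differ by elements of the Lorentz ideal $\cC_n^-$ have unitarily equivalent Lebesgue absolutely continuous parts. Ber, Sukochev, Zanin and Zhao \cite{1}, \cite{2} carried the diagonalization side of this theory over to a semifinite von Neumann algebra $\cM$, where $L_{n,1}(\cM)$ replaces $\cC_n^-$. In \cite{2} they stated the open problem of extending the invariance theorem to $\cM$, which includes finding the right notion of absolutely continuous part. The usual notion will not do, since in type II$_\infty$ an operator with purely absolutely continuous spectrum can be diagonal modulo $L_1(\cM)$ \cite{10}. In this paper we solve the problem.

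The part which is preserved is spanned by the ranges of those $B\in\cM$ for which the spectral measure $e$ satisfies $\|e(\Delta)B\|^2\le c\lambda(\Delta)$, where $\lambda$ is Lebesgue measure. For $n\ge2$ and perturbations from $L_{n,1}(\cM)$, we show that on this part $e^{it\cdot\beta}e^{-it\cdot\alpha}$ converges strongly, as $|t|\to\infty$, to a complete wave operator. Here $\cM$ is any semifinite algebra and the $n$-tuples may be unbounded. Nothing larger is preserved: in a $\sigma$-finite algebra the rest of a bounded $n$-tuple is diagonal modulo $L_{n,1}(\cM)$. In a II$_\infty$ factor this leads to a classification by a multiplicity function with values in $[0,\infty]$. These converse results, which correspond to those of Carey and Pincus \cite{4}, appear to be new even for $n=1$. We also prove the invariance theorem for an arbitrary $n$-tuple of separable symmetric spaces, some of which may be $L_1$, with the preserved part defined by means of quasicentral approximate units.

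The closest earlier results are the following. For $n=1$, Li, Shen, Shi and Wang \cite{10} introduced the norm absolutely continuous part and proved its invariance modulo $L_1(\cM)$. Very recently Li \cite{9} defined this part for commuting $n$-tuples of unitaries, and our definition is the hermitian counterpart. For $n\ge2$ the wave operators in \cite{9} are obtained under the hypothesis that the perturbation factors into operators which are smooth for the two $n$-tuples; an ideal condition is treated only for $n=1$. In $\cB(\cH)$, Xia proved invariance for trace-class perturbations of $n$-tuples \cite{16} and uniqueness of the wave operator for the other ideals \cite{17}, while Bhutani and Voiculescu \cite{3} treated unbounded $n$-tuples modulo $\cC_n^-$, $n\ge3$.

The idea we use comes from Voiculescu's work on weak wave operators \cite{15}, \cite{13}. Differences of the operators $e^{it\cdot\beta}e^{-it\cdot\alpha}$ are compact, averaging makes their defect of intertwining small in the ideal norm, and bounded sequences of compact operators with small commutators tend to zero on the absolutely continuous part. Two facts on which this rests in $\cB(\cH)$ fail in type II. Weak convergence of unitaries $u_m$ to zero no longer implies $Ku_m\to0$ strongly for compact $K$, since $K$ may commute with all the $u_m$. Also, the absolutely continuous part is no longer cut out by a spectral projection, so it cannot be found from the Lebesgue decomposition of scalar measures. We replace the first fact by a mean ergodic lemma and the second by a truncation argument for the operator-valued measure.

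Section~\ref{sec2} sets up the decomposition into singular and absolutely continuous parts, and Section~\ref{sec3} computes it for Lorentz spaces. Section~\ref{sec4} contains the general theorem on wave operators. The Kato--Rosenblum theorem and its converses are in Section~\ref{sec5}.

\bigskip
\section{Singular and absolutely continuous parts}
\label{sec2}

Throughout, $\cM$ is a von Neumann algebra on $\cH$ with a faithful normal semifinite trace $\Tr$. Let $\cR$ be the ideal of elements whose support has finite trace and let $\cK$ be its norm closure. Thus $X\in\cM$ is in $\cK$ iff $\chi_{(\ve,\infty)}(|X|)\in\cR$ for all $\ve>0$. We write $\mu_s(X)$ for the generalized singular values.

If $E$ is a separable symmetric Banach function space on $(0,\infty)$, then $E(\cM)$ is the corresponding Banach space of measurable operators, with norm $|X|_E=\|\mu(X)\|_E$. The main example is $L_{p,1}$, $1\le p<\infty$, where
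\[
|X|_{p,1}=\int_0^\infty\mu_s(X)s^{1/p-1}\,ds .
\]
We shall use the following standard facts (see \cite{5}, \cite{6}, \cite{8}).

(a) We have $|AXB|_E\le\|A\|\,|X|_E\|B\|$ and $|X^*|_E=|X|_E$. The ideal $\cR$ is dense in $E(\cM)$, $E(\cM)\cap\cM\subset\cK$, and $\Tr(R\,\cdot)$ is continuous on $E(\cM)$ when $R\in\cR$.

(b) The function $\psi(s)=\|\chi_{(0,s)}\|_E$ tends to $0$ as $s\to0$. Either $\psi(s)/s\to0$ as $s\to\infty$, or $E\subset L_1$. In the second case we say $E$ is of {\em trace type}.

(c) The norm of $E$ is monotone under submajorization. In particular
\begin{equation}\label{eq21}
\|X\|\le a,\ |X|_1\le b\ \Rightarrow\ |X|_E\le a\,\psi(b/a).
\end{equation}

(d) $\int_0^v\mu_s(X)\,ds=\inf\{|X'|_1+v\|X''\| : X=X'+X''\}$.

(e) A bounded net in $\cM$ which tends to $0$ in $L_2(\cM)$ tends to $0$ strongly. If a bounded net $Y_i$ tends to $0$ strongly and $K\in L_1(\cM)$, then $|Y_iK|_1\to0$.

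\medskip
Fix an $n$-tuple $\varphi=(E_1,\dots,E_n)$ of such spaces, with functions $\psi_1,\dots,\psi_n$, and an $n$-tuple $\alpha=(\alpha_1,\dots,\alpha_n)$ of commuting hermitian elements of $\cM$. Let $e$ be the spectral measure of $\alpha$ and $\cC=\{\alpha_1,\dots,\alpha_n\}'\cap\cM$. For $X\in\cM$ and $t\in\bbR^n$ put
\[
\theta_t(X)=e^{it\cdot\alpha}Xe^{-it\cdot\alpha},\quad \partial_jX=i[\alpha_j,X],\quad |\partial X|=\sum_{j=1}^n|\partial_jX|_{E_j}.
\]
The set $\cD$ of those $X\in\cM$ for which $\partial_jX\in E_j(\cM)$, $1\le j\le n$, is a $*$-algebra containing $\cC$ and $\cR$, and
\[
|\partial(XY)|\le|\partial X|\,\|Y\|+\|X\|\,|\partial Y|.
\]
If $A=A^*\in\cD$ and $f(x)=\int e^{isx}d\nu(s)$, Duhamel's formula gives
\begin{equation}\label{eq22}
|\partial f(A)|\le|\partial A|\int|s|\,d|\nu|(s).
\end{equation}

A projection $P\in\cC$ is {\em $\varphi$-singular} if there is a net $A_i\in\cR$ such that $0\le A_i\le P$, $A_i\to P$ strongly and $|\partial A_i|\to0$. The next proposition is the semifinite form of Proposition~2.1 of \cite{15}.

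\stmt{2.1. Proposition.} {\em There is a largest $\varphi$-singular projection $P^0_\varphi(\alpha)$, and it is in the center of $\cC$. If $P_\varphi(\alpha)=I-P^0_\varphi(\alpha)$, then for all $\xi\in\cH$ and $c>0$ we have}
\[
\lim_{\ve\to0}\ \sup\{\|AP_\varphi(\alpha)\xi\| : A\in\cK\cap\cD,\ \|A\|\le c,\ |\partial A|\le\ve\}=0 .
\]

\pf Let $\cJ$ be the set of weak limits of bounded nets $A_i\in\cK\cap\cD$ with $|\partial A_i|\to0$. By (a) we have $\cJ\subset\cC$, and $\cJ$ is a two-sided $*$-ideal of $\cC$. Its weak closure is therefore $\cC P$ for a central projection $P$ of $\cC$. Every $\varphi$-singular projection is in $\cJ$, hence is $\le P$. If $A_i\in\cK\cap\cD$ is bounded and $|\partial A_i|\to0$, then all weak cluster points of $A_i^*A_i$ are in $\cJ$, so that $A_i(I-P)\to0$ strongly. It remains to show that $P$ is $\varphi$-singular.

Let $\cJ_1$ be the intersection, over $\ve>0$, of the strong closures of the sets $\{A\in\cR : 0\le A\le I,\ |\partial A|\le\ve\}$, and let $0\le X\in\cJ$. Taking real parts and convex combinations, we find that $X$ is the strong limit of a bounded net of hermitian $A_i\in\cK\cap\cD$ with $|\partial A_i|\to0$. If $f\in C_c^\infty(\bbR)$ vanishes near $0$ and $0\le f\le1$, then $f(A_i)\in\cR$, $f(A_i)\to f(X)$ strongly, and $|\partial f(A_i)|\to0$ by \eqref{eq22}. Thus $f(X)\in\cJ_1$. Since $\cJ_1$ is strongly closed, it contains the support of $X$. These supports increase to $P$, so $P\in\cJ_1$. Compressing by $P$ a net which approximates $P$ completes the proof.\qed

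\bigskip
We call the restriction of $\alpha$ to $P_\varphi(\alpha)\cH$ its {\em $\varphi$-absolutely continuous part}. A projection of $\cC$ which is dominated by a $\varphi$-singular one is $\varphi$-singular, again by compression. Hence, if $Q\in\cC$ is a projection and $\alpha Q$ is viewed in $Q\cM Q$, we have
\begin{equation}\label{eq23}
P_\varphi(\alpha Q)=P_\varphi(\alpha)Q .
\end{equation}

\stmt{2.1. Lemma.} {\em Assume $P_\varphi(\alpha)=0$. For every projection $P\in\cR$ and every $\ve>0$ there is $A\in\cR$ with $P\le A\le I$ and $|\partial A|<\ve$.}

\pf Let $A_i\to I$ be a net as in the definition of singularity and put $A_i'=P+(I-P)A_i(I-P)$. Then
\[
A_i'-A_i=P(I-A_i)+(I-A_i)P-P(I-A_i)P
\]
tends to $0$ in $L_1(\cM)$ by (e), hence in each $E_j(\cM)$ by \eqref{eq21}. Thus $|\partial A_i'|\to0$.\qed

\bigskip
When $E_1=\dots=E_n=E$, the conclusion of the lemma is by definition the vanishing of the quasicentral modulus $k_{E(\cM)}(\alpha)$. By Theorem~1.2 of \cite{1}, for $\sigma$-finite $\cM$ this implies that $\alpha$ is {\em diagonal modulo} $E(\cM)$. That is, $\alpha_j-\delta_j\in E(\cM)$, $1\le j\le n$, for a commuting hermitian $n$-tuple $\delta$ in $\cM$ whose spectral measure is carried by a countable set.

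\bigskip
\section{Identification of the absolutely continuous part}
\label{sec3}

Let $\cL(\alpha)$ be the set of $B\in\cM$ for which there is a constant $c$ with
\[
\|e(\Delta)B\|^2\le c\,\lambda(\Delta)\quad\mbox{for all Borel sets }\Delta\subset\bbR^n .
\]
For $n=1$ this says that $B^*$ is smooth in the sense of Kato \cite{7}. The {\em norm absolutely continuous projection} $P_{ac}(\alpha)\in\cM$ is the supremum of the range projections of the elements of $\cL(\alpha)$.

We have $\cC\cL(\alpha)\cM\subset\cL(\alpha)$. It follows that $P_{ac}(\alpha)$ commutes with $\cC$, so it is in the center of $\cC$. It also follows that if $B\in\cL(\alpha)$, then $\chi_{(\ve,\infty)}(BB^*)$ and its subprojections are in $\cL(\alpha)$. Hence $P_{ac}(\alpha)$ is the supremum of the projections in $\cL(\alpha)\cap\cR$. For a projection $Q\in\cC$ we have
\begin{equation}\label{eq31}
P_{ac}(\alpha Q)=P_{ac}(\alpha)Q,
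\end{equation}
because $\cL(\alpha Q)\subset\cL(\alpha)$ and $QBB^*Q\in\cL(\alpha Q)$ when $B\in\cL(\alpha)$. All of this involves only the spectral measure, so it applies also to unbounded $n$-tuples affiliated with $\cM$.

In $\cB(\cH)$, using operators of rank one, we recover the usual Lebesgue absolutely continuous projection. For $n=1$ we get the projection of \cite{10}, which is the supremum of the projections $P$ such that $s\mapsto Pe((-\infty,s])P$ is locally absolutely continuous in norm. Indeed, projections in $\cL(\alpha)$ have this property. Conversely, if $g$ is the derivative of the variation of this function, then the operators $e(\{g\le k\})P$ are in $\cL(\alpha)$ and converge strongly to $P$.

\stmt{3.1. Lemma.} {\em {\rm(i)} If $B\in\cL(\alpha)$ with constant $c$, then
\[
\int_{\bbR^n}\theta_t(BB^*)\,dt\le(2\pi)^nc\,I .
\]

{\rm(ii)} If $K\in\cK$, then $Ke^{-it\cdot\alpha}P_{ac}(\alpha)\to0$ strongly as $|t|\to\infty$.}

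\pf For disjoint sets $\Delta_k$ and $\eta_k\in\cH$ we have
\[
\Big\|\sum_ke(\Delta_k)B\eta_k\Big\|^2\le c\sum_k\lambda(\Delta_k)\|\eta_k\|^2 .
\]
Hence there is an operator of norm at most $c^{1/2}$,
\begin{equation}\label{eq32}
T_B:L_2(\bbR^n;\cH)\to\cH,\qquad T_B(\chi_\Delta\eta)=e(\Delta)B\eta .
\end{equation}
If $\xi\in\cH$, then $g=T_B^*\xi$ vanishes off the spectrum of $\alpha$ and $B^*e^{-it\cdot\alpha}\xi=\int e^{-it\cdot x}g(x)\,dx$. Plancherel's theorem gives (i).

If $K\in\cR$, the function $|Ke^{-it\cdot\alpha}B|_2^2=\Tr(K\theta_{-t}(BB^*)K^*)$ of $t$ is Lipschitz, and it is integrable by (i). So it tends to $0$ at infinity, and $Ke^{-it\cdot\alpha}B\to0$ strongly by (e). Since $\cR$ is norm dense in $\cK$, we get (ii).\qed

\stmt{3.1. Theorem.} {\em Let $n\ge1$ and $\varphi=(L_{p_1,1},\dots,L_{p_n,1})$, where $1\le p_j<\infty$ and $p_1^{-1}+\dots+p_n^{-1}=1$. Then $P_\varphi(\alpha)=P_{ac}(\alpha)$.}

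\pf We first show that for every projection $P\in\cL(\alpha)\cap\cR$ there is a constant $C$ such that
\begin{equation}\label{eq33}
|\Tr(PA)|\le C\,|\partial A|,\qquad A\in\cK\cap\cD .
\end{equation}
Applied to a net approximating $P^0_\varphi(\alpha)$, this gives $\Tr(PP^0_\varphi(\alpha))=0$, and hence $P_{ac}(\alpha)\le P_\varphi(\alpha)$.

For $X\in\cM$ put $F_X(t)=\Tr(P\theta_t(X))$. Then $|F_X|\le\|X\|\Tr P$. Writing $X$ as a combination of four positive elements and using Lemma~3.1(i), we also get $\int|F_X|\,dt\le C_1|X|_1$. By (d), for every set $S$ of finite measure,
\begin{equation}\label{eq34}
\int_S|F_X|\,dt\le C_2\int_0^{\lambda(S)}\mu_s(X)\,ds .
\end{equation}
We have $\partial F_A/\partial t_j=F_{\partial_jA}$, and $F_A$ vanishes at infinity by Lemma~3.1(ii). If $n=1$, then $|F_A(0)|\le\int|F_{\partial_1A}|\,dt$ already gives \eqref{eq33}.

If $n\ge2$, then $p_j>1$ for all $j$. For $k\in\bbZ$ let $S_k=\prod_j[0,2^{k/p_j}]$, which has measure $2^k$, and let $a_k$ be the mean of $F_A$ over $S_k$. The Poincar\'e inequality on a box and \eqref{eq34} give
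\[
\begin{aligned}
|a_{k-1}-a_k|&\le2^{1-k}\int_{S_k}|F_A-a_k|\,dt\le2^{1-k}\sum_j2^{k/p_j}\int_{S_k}|F_{\partial_jA}|\,dt\\
&\le2C_2\sum_j2^{k(1/p_j-1)}\int_0^{2^k}\mu_s(\partial_jA)\,ds .
\end{aligned}
\]
Here $a_k\to\Tr(PA)$ as $k\to-\infty$ and $a_k\to0$ as $k\to+\infty$. The sum of $2^{k(1/p_j-1)}$ over those $k$ for which $2^k>s$ is at most a constant times $s^{1/p_j-1}$. Summing over $k$ we therefore obtain \eqref{eq33}.

\medskip
For the opposite inequality, let $P\in\cR$ be an arbitrary projection. We shall split $P$ into an element of $\cL(\alpha)$ and a remainder controlled by projections with small commutators. Given $L,v>0$, partition $\bbR^n$ into half-open boxes $\Delta$ with sides $v^{1/p_1},\dots,v^{1/p_n}$, hence of measure $v$. Only finitely many of them meet the spectrum. Put
\[
Q_\Delta=\chi_{(Lv,\infty)}\big(e(\Delta)Pe(\Delta)\big)\le e(\Delta),
\]
\[
Q_{L,v}=\sum_\Delta Q_\Delta,\qquad B_{L,v}=(I-Q_{L,v})P .
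\]
Then $Q_{L,v}$ is a projection and
\[
\Tr Q_{L,v}\le\frac1{Lv}\sum_\Delta\Tr(e(\Delta)Pe(\Delta))=\frac{\Tr P}{Lv}.
\]
It commutes with all the $e(\Delta)$, and $\alpha_j$ is within $v^{1/p_j}/2$ of a linear combination of these. Hence
\begin{equation}\label{eq35}
|\partial_jQ_{L,v}|_{p_j,1}\le v^{1/p_j}|Q_{L,v}|_{p_j,1}\le p_j(L^{-1}\Tr P)^{1/p_j},
\end{equation}
a bound which does not depend on $v$.

On the other hand, for each box $\Delta$,
\[
\|e(\Delta)B_{L,v}\|^2=\|(e(\Delta)-Q_\Delta)P(e(\Delta)-Q_\Delta)\|\le L\lambda(\Delta).
\]
If $G$ is compact and $G_v$ is the union of the boxes which meet $G$, it follows that $\|e(G)B_{L,v}\|^2\le L\lambda(G_v)$, and $\lambda(G_v)\to\lambda(G)$ as $v\to0$. Let $B_L$ be a weak cluster point of $B_{L,v}$ as $v\to0$. Then $\|e(G)B_L\|^2\le L\lambda(G)$ for compact $G$, and by regularity for all Borel sets. Thus $B_L\in\cL(\alpha)$.

Now let $\xi\in P_\varphi(\alpha)(I-P_{ac}(\alpha))\cH$; recall that these two projections commute. We have $B_L^*\xi=0$ and $P\xi=B_{L,v}^*\xi+PQ_{L,v}\xi$. Passing to the weak limit,
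\[
\|P\xi\|\le\sup_{v>0}\|Q_{L,v}\xi\| .
\]
By \eqref{eq35} and Proposition~2.1 the right side tends to $0$ as $L\to\infty$. So $P\xi=0$ for every projection $P\in\cR$, and $\xi=0$.\qed

\bigskip
\section{Existence of averaged and strong wave operators}
\label{sec4}

In this section $\varphi$ is arbitrary again. Let $J$ be the set of indices $j$ for which $E_j$ is of trace type. For $j\in J$ let $R_j=P_{ac}(\alpha_j)$ be the norm absolutely continuous projection of the single operator $\alpha_j$. It commutes with $\{\alpha_j\}'\cap\cM$, so it is in the center of $\cC$. We write $P_\varphi(\alpha)$ as the sum of the orthogonal central projections
\[
Q_0=P_\varphi(\alpha)\prod_{k\in J}(I-R_k),\qquad
Q_j=P_\varphi(\alpha)R_j\prod_{k\in J,\,k<j}(I-R_k),\quad j\in J.
\]
If $J=\emptyset$, then simply $Q_0=P_\varphi(\alpha)$.

Consider the averages
\[
M_r(X)=(2r)^{-n}\int_{[-r,r]^n}\theta_t(X)\,dt .
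\]
They are contractions on $\cM$ and on each $E(\cM)$, they commute with the $\partial_j$, and $\|\partial_jM_r(X)\|\le\|X\|/r$. Since $\theta_t(X)-X=\int_0^1\theta_{st}(\sum_jt_j\partial_jX)\,ds$, we have
\begin{equation}\label{eq41}
\theta_t(X)-X\in\cK,\qquad M_r(X)-X\in\cK\qquad\mbox{if }X\in\cD .
\end{equation}

\stmt{4.1. Lemma.} {\em {\rm(i)} If $K\in\cK$, then $M_r(K)P_\varphi(\alpha)\to0$ strongly as $r\to\infty$.

{\rm(ii)} If $X\in\cD$, then $|\partial M_r(XQ_0)|\to0$ as $r\to\infty$.}

\pf Let $K\in\cR$ and $Z_r=M_r(KP_\varphi(\alpha))$. By von Neumann's ergodic theorem, $Z_r$ converges in $L_2(\cM)$ to a $\theta$-invariant element $Z=ZP_\varphi(\alpha)$, and $\|Z\|\le\|K\|$. Thus $Z\in\cK\cap\cC$, and Proposition~2.1 gives $Z=0$. By (e) and the density of $\cR$ in $\cK$, this proves (i).

For (ii) we must show that $|M_r((\partial_jX)Q_0)|_{E_j}\to0$ for each $j$. Assume first $j\notin J$. With $K$ and $Z_r$ as above, let $c>\max(\|K\|,|K|_1)$. Splitting $Z_r$ by the spectral projection $\chi_{[0,\ve]}(|Z_r|)$ and applying \eqref{eq21} to both pieces, we get
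\[
|Z_r|_{E_j}\le\ve\,\psi_j(c/\ve)+c\,\psi_j\big(|Z_r|_2^2/(c\ve)\big).
\]
Letting $r\to\infty$ and then $\ve\to0$, we see from (b) that $|Z_r|_{E_j}\to0$. By density, $|M_r(KP_\varphi(\alpha))|_{E_j}\to0$ for every $K\in E_j(\cM)$, in particular for $K=(\partial_jX)Q_0$.

Assume now $j\in J$, so that $K=(\partial_jX)Q_0\in L_1(\cM)\cap\cM$. By Theorem~3.1 for the single operator $\alpha_j$, there are positive contractions $A_i\in\cR$ with $A_i\to I-R_j$ strongly and $|\partial_jA_i|_1\to0$. If $C\in\cC$, then $KC=\partial_j(XQ_0C)$ and $KC=KC(I-R_j)$. Hence
\[
\Tr(KC)=\lim_i\Tr(\partial_j(XQ_0C)A_i)=-\lim_i\Tr(XQ_0C\,\partial_jA_i)=0 .
\]
In the duality between $L_1(\cM)$ and $\cM$, the algebra $\cC$ is the annihilator of the elements $\theta_t(Y)-Y$, with $Y\in L_1(\cM)$ and $t\in\bbR^n$. By the Hahn--Banach theorem $K$ is in their closed linear span. Since $|M_r(\theta_t(Y)-Y)|_1\to0$, we get $|M_r(K)|_1\to0$. Finally $\|M_r(K)\|\le\|K\|$, so that \eqref{eq21} gives $|M_r(K)|_{E_j}\to0$.\qed

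\bigskip
It is convenient to collect the wave operators into a homomorphism, in the spirit of \cite{14}. The proof of (iii) below is a version of Pearson's argument \cite{11}, which was adapted to semifinite algebras in \cite{10}.

\stmt{4.1. Theorem.} {\em There is a $*$-homomorphism $\Omega:\cD\to\cC P_\varphi(\alpha)$, with $\Omega(C)=CP_\varphi(\alpha)$ for $C\in\cC$, such that the following hold for every $X\in\cD$.

{\rm(i)} If $\xi\in Q_0\cH$, then
\[
\lim_{r\to\infty}(2r)^{-n}\int_{[-r,r]^n}\|\theta_t(X)\xi-\Omega(X)\xi\|^2\,dt=0 .
\]

{\rm(ii)} If $\xi\in Q_0\cH$ and $u_i$ is a net of unitaries in the center of $\cC$ such that $\|Ku_i\xi\|\to0$ for all $K\in\cK$, then $\|u_i^*Xu_i\xi-\Omega(X)\xi\|\to0$.

{\rm(iii)} If $j\in J$ and $\xi\in Q_j\cH$, then $\|e^{is\alpha_j}Xe^{-is\alpha_j}\xi-\Omega(X)\xi\|\to0$ as $s\to+\infty$.}

\pf Put $X_r=M_r(XQ_0)$ and $K_r=XQ_0-X_r$, so that $K_r\in\cK$ by \eqref{eq41}. If $u$ is a unitary in the center of $\cC$, the operator $A=u^*(X_r-X_{r'})u$ is in $\cK\cap\cD$ and satisfies
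\[
A=AP_\varphi(\alpha),\quad\|A\|\le2\|X\|,\quad|\partial A|\le|\partial X_r|+|\partial X_{r'}| .
\]
By Lemma~4.1(ii) and Proposition~2.1, for every $\xi\in\cH$,
\begin{equation}\label{eq42}
\lim_{r,r'\to\infty}\ \sup_u\|u^*(X_r-X_{r'})u\xi\|=0 .
\end{equation}
Taking $u=I$, we see that $X_r$ converges strongly to an operator $W_0$. Since $\|\partial_jX_r\|\le\|X\|/r$, we have $W_0\in\cC Q_0$, and so $u^*W_0u=W_0$. Letting $r'\to\infty$ in \eqref{eq42} we find that
\[
\ve_r(\xi)=\sup_u\|u^*X_ru\xi-W_0\xi\|
\]
tends to $0$. For $\xi\in Q_0\cH$ and all $u$ and $r$ we have
\begin{equation}\label{eq43}
\|u^*Xu\xi-W_0\xi\|\le\|K_ru\xi\|+\ve_r(\xi).
\end{equation}
This gives (ii), with $W_0$ in place of $\Omega(X)$. The mean of $\|K_re^{-it\cdot\alpha}\xi\|^2$ over $[-r',r']^n$ equals $\langle M_{r'}(K_r^*K_r)\xi,\xi\rangle$, which tends to $0$ as $r'\to\infty$ by Lemma~4.1(i). So \eqref{eq43} gives (i) as well.

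Now fix $j\in J$, let $\vartheta_s$ be conjugation by $e^{is\alpha_j}$, and put $K=\partial_jX\in L_1(\cM)$. Let $P$ be a projection in $\cL(\alpha_j)\cap\cR$. By Lemma~3.1(i) for $\alpha_j$, the operators $Y_s=\int_s^\infty\vartheta_{-h}(P)\,dh$ are bounded and decrease strongly to $0$ as $s\to+\infty$. If $A\in\cK\cap\cD$, then $\Tr(P\vartheta_h(A))\to0$ as $h\to+\infty$ by Lemma~3.1(ii), and therefore
\[
\Tr(PA)=-\int_0^\infty\Tr(P\vartheta_h(\partial_jA))\,dh=-\Tr(Y_0\,\partial_jA).
\]
We apply this to $A=D^*D$, where $D=\vartheta_s(X)-\vartheta_{s'}(X)\in\cK\cap\cD$. Since $\partial_jD=\vartheta_s(K)-\vartheta_{s'}(K)$ and $\vartheta_{-s}(Y_0)=Y_s$, we obtain
\[
|DP|_2^2=-2\,\mathrm{Re}\Tr(D^*(\partial_jD)Y_0)\le4\|X\|\,(|KY_s|_1+|KY_{s'}|_1).
\]
By (e) the right side tends to $0$ as $s,s'\to+\infty$, and $\vartheta_s(X)P$ converges strongly. The supremum of these $P$ is $R_j\ge Q_j$, so $\vartheta_s(X)Q_j$ has a strong limit $W_j$. For every $k$ we have $\partial_kX\in\cK$, and hence
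\[
\partial_k(\vartheta_s(X)Q_j)=\vartheta_s(\partial_kX)Q_j\to0
\]
strongly, again by Lemma~3.1(ii) for $\alpha_j$. Thus $W_j\in\cC Q_j$.

Define $\Omega(X)=W_0+\sum_{j\in J}W_j$. Then (i), (ii), (iii) hold, $\Omega$ is linear, and $\Omega(C)=CP_\varphi(\alpha)$ for $C\in\cC$. Each of the subspaces $Q_j\cH$, $j\in J\cup\{0\}$, reduces $\Omega(\cD)$. Taking scalar products of two vectors of one such subspace in (i) or (iii), we get $\Omega(X^*)=\Omega(X)^*$. Multiplicativity follows from (i), (iii) and the identity
\[
\begin{aligned}
\theta_t(XX')\xi-\Omega(X)\Omega(X')\xi&=\theta_t(X)\big(\theta_t(X')-\Omega(X')\big)\xi\\
&\quad+\big(\theta_t(X)-\Omega(X)\big)\Omega(X')\xi .
\end{aligned}
\]
This completes the proof.\qed

\bigskip
Two $n$-tuples in corners $P\cM P$ and $P'\cM P'$ will be called {\em unitarily equivalent in $\cM$} if they are intertwined by some $W\in\cM$ with $W^*W=P$ and $WW^*=P'$.

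\stmt{4.1. Corollary.} {\em Let $E_1,\dots,E_n$ be arbitrary separable symmetric function spaces. If $\alpha,\beta$ are $n$-tuples of commuting hermitian elements of $\cM$ with $\alpha_j-\beta_j\in E_j(\cM)$, $1\le j\le n$, then their $\varphi$-absolutely continuous parts are unitarily equivalent in $\cM$.}

\pf Apply the theorem to $\alpha\oplus\beta$ in the algebra of $2\times2$ matrices over $\cM$. By \eqref{eq23}, $P_\varphi(\alpha\oplus\beta)=P_\varphi(\alpha)\oplus P_\varphi(\beta)$. The hypothesis says that the matrix $X$ whose only non-zero entry is $X_{21}=I$ is in $\cD$. Since $X^*X=I\oplus0$ and $XX^*=0\oplus I$ are in $\cC$, the operator $\Omega(X)$ is a partial isometry from $P_\varphi(\alpha)\oplus0$ to $0\oplus P_\varphi(\beta)$, and it commutes with $\alpha\oplus\beta$.\qed

\bigskip
\section{Invariance of norm absolutely continuous parts and its converse}
\label{sec5}

The case $p_1=\dots=p_n=n$ of the next theorem answers the problem in \cite{2}.

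\stmt{5.1. Theorem.} {\em Let $n\ge2$, $1<p_j<\infty$ and $p_1^{-1}+\dots+p_n^{-1}=1$. Let $\alpha$ and $\beta$ be $n$-tuples of strongly commuting self-adjoint operators affiliated with $\cM$, such that $\beta_j=\alpha_j+V_j$ with $V_j\in L_{p_j,1}(\cM)\cap\cM$, $1\le j\le n$. Then the strong limit
\[
W=s\mbox{-}\lim_{|t|\to\infty}e^{it\cdot\beta}e^{-it\cdot\alpha}P_{ac}(\alpha)
\]
exists and intertwines the spectral measures of $\alpha$ and $\beta$. Moreover $W^*W=P_{ac}(\alpha)$ and $WW^*=P_{ac}(\beta)$. In particular the norm absolutely continuous parts of $\alpha$ and $\beta$ are unitarily equivalent in $\cM$.}

\pf Put $U_t=e^{it\cdot\beta}e^{-it\cdot\alpha}$ and let $e_k,f_k$ be the spectral projections of $\alpha,\beta$ for the cube $[-k,k]^n$. Consider the bounded $n$-tuple $\gamma=\alpha e_k\oplus\beta f_k$ in the corner determined by $e_k\oplus f_k$ of the $2\times2$ matrices over $\cM$. Let $X$ be the matrix whose only non-zero entry is $X_{21}=f_ke_k$. The corresponding entry of $[\gamma_j,X]$ is $f_kV_je_k$, so $X\in\cD$. None of the spaces $L_{p_j,1}$ is of trace type, so by Theorem~3.1 and \eqref{eq31}
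\[
Q_0=P_{ac}(\gamma)=P_{ac}(\alpha)e_k\oplus P_{ac}(\beta)f_k .
\]
By Lemma~3.1(ii) we may apply Theorem~4.1(ii) to the unitaries $e^{-it\cdot\gamma}$. It shows that $f_kU_t\xi$ converges as $|t|\to\infty$, whenever $\xi\in e_lP_{ac}(\alpha)\cH$ and $l\le k$. For such $\xi$ we also have
\[
\|(I-f_k)U_t\xi\|\le\frac1k\sum_j\|\beta_je^{-it\cdot\alpha}\xi\|\le\frac1k\sum_j(l+\|V_j\|)\|\xi\|,
\]
which tends to $0$ as $k\to\infty$, uniformly in $t$. Thus $U_t\xi$ converges. These vectors $\xi$ are dense in $P_{ac}(\alpha)\cH$, so $W$ exists and $W^*W=P_{ac}(\alpha)$.

Replacing $t$ by $t+h$ in the limit gives $e^{ih\cdot\beta}W=We^{ih\cdot\alpha}$, so $W$ intertwines the spectral measures. Hence $W\cL(\alpha)\subset\cL(\beta)$ and $W=P_{ac}(\beta)W$. By symmetry, $U_t^*P_{ac}(\beta)$ has a strong limit $W'=P_{ac}(\alpha)W'$. If $\eta\in P_{ac}(\beta)\cH$, then $\|U_tW'\eta-\eta\|=\|W'\eta-U_t^*\eta\|\to0$, so $WW'\eta=\eta$. Thus $WW^*=P_{ac}(\beta)$.\qed

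\bigskip
From now on the $n$-tuples are bounded again, and $n=1$ is allowed. The following corollary, applied to $\alpha(I-P_{ac}(\alpha))$, shows that the complementary part can be diagonalized.

\stmt{5.1. Corollary.} {\em Let $\cM$ be $\sigma$-finite. An $n$-tuple $\alpha$ of commuting hermitian elements of $\cM$ is diagonal modulo $L_{n,1}(\cM)$ if and only if $P_{ac}(\alpha)=0$.}

\pf If $\delta$ is diagonal, then $\cL(\delta)=\{0\}$. So the condition is necessary by Theorem~3.1 and Corollary~4.1. It is sufficient by Theorem~3.1, Lemma~2.1 and the result of \cite{1} quoted after that lemma.\qed

\bigskip
Assume finally that $\cM$ is a II$_\infty$ factor on a separable Hilbert space. We attach a multiplicity function to $\alpha$ as follows. Choose a sequence $B_k\in\cL(\alpha)$ whose ranges generate $P_{ac}(\alpha)\cH$ under $\alpha$, scaled so that the row of operators \eqref{eq32},
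\[
T=(T_{B_1},T_{B_2},\dots):L_2(\bbR^n;\cH)\otimes\ell^2\to\cH,
\]
is bounded. Then $T$ intertwines $\chi_\Delta$ with $e(\Delta)$ and commutes with the action of $\cM'$. The same holds for the partial isometry $Z$ in its polar decomposition. Hence $ZZ^*=P_{ac}(\alpha)$, while $q=Z^*Z$ is in
\[
\cN=L_\infty(\bbR^n)\,\overline\otimes\,\cM\,\overline\otimes\,\cB(\ell^2).
\]
Viewing $q$ as a measurable field of projections, we put
\[
m_\alpha(x)=\Tr q(x)\in[0,\infty].
\]

Let $Z',q'$ be obtained in the same way from $\beta$. Then $W\mapsto Z'^*WZ$ is a bijection from the unitary equivalences in $\cM$ between the norm absolutely continuous parts onto the partial isometries of $\cN$ from $q$ to $q'$. Two projections of $\cN$ are equivalent iff their fibers have equal traces almost everywhere. So $m_\alpha$ is independent of the choices made, up to a null set, and it determines the norm absolutely continuous part up to unitary equivalence in $\cM$.

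We say that the spectrum of $\alpha$ is {\em purely essential} if $\Tr e(G)=\infty$ for every open set $G$ which meets it. The absorption argument in the next proof follows the pattern of \cite{12}.

\stmt{5.2. Theorem.} {\em Let $\cM$ be a {\rm II}$_\infty$ factor on a separable Hilbert space and let $\alpha,\beta$ be $n$-tuples of commuting hermitian elements of $\cM$ with the same spectrum $S$, purely essential for both. For every $\varphi=(E_1,\dots,E_n)$ the following are equivalent.

{\rm(i)} There is a unitary $U\in\cM$ with $U\alpha_jU^*-\beta_j\in E_j(\cM)$, $1\le j\le n$.

{\rm(ii)} The $\varphi$-absolutely continuous parts of $\alpha$ and $\beta$ are unitarily equivalent in $\cM$.

If $E_j=L_{p_j,1}$ with $p_1^{-1}+\dots+p_n^{-1}=1$, they are also equivalent to

{\rm(iii)} $m_\alpha=m_\beta$ almost everywhere.}

\pf Corollary~4.1 gives (i) $\Rightarrow$ (ii), and the assertion about (iii) follows from Theorem~3.1 and the preceding discussion. It remains to prove (ii) $\Rightarrow$ (i).

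We shall consider hermitian $n$-tuples, not necessarily commuting, in corners of $\cM$. Since $\cM$ is infinite, direct sums of countably many uniformly bounded $n$-tuples are defined up to unitary equivalence in $\cM$, which we denote by $\cong$. Let $\gamma,\gamma'$ be in $P\cM P$ and $P'\cM P'$. For $V\in P'\cM P$ with $V^*V=P$, put
\[
D_j=\gamma_j'V-V\gamma_j,\qquad d(V)=\sum_j|D_j|_{E_j},
\]
with $d(V)=\infty$ if some $D_j\notin E_j(\cM)$. We write $\gamma\approx\gamma'$, with error $d(V)$, if $d(V)<\infty$ for some such $V$ with $VV^*=P'$. This equivalence relation is compatible with countable direct sums when the errors are summable. For general $V$, with $G=P'-VV^*$, we have
\[
\gamma_j'-V\gamma_jV^*-G\gamma_j'G=D_jV^*+VD_j^*G .
\]
Hence, if $d(V)<\infty$, then
\begin{equation}\label{eq51}
\gamma'\approx\gamma\oplus G\gamma'G,\quad\mbox{with error at most }2d(V).
\end{equation}

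Let $x^{(k)}$, $k\ge1$, be a dense sequence in $S$ which takes each of its values infinitely often. Let $\delta$ be the direct sum of the scalar $n$-tuples $x^{(k)}$, each on a projection of trace $1$. Then $\delta\cong\delta\oplus\delta\oplus\cdots$. It suffices to prove
\begin{equation}\label{eq52}
\alpha\approx\alpha\oplus\delta\qquad\mbox{and}\qquad\alpha P^0_\varphi(\alpha)\oplus\delta\approx\delta .
\end{equation}
Indeed, these give $\alpha\approx\alpha P_\varphi(\alpha)\oplus\delta$, and the same then holds for $\beta$.

Let $e_k$ be the spectral projection of $\alpha$ for the open ball of radius $2^{-k}$ about $x^{(k)}$. It has infinite trace, and so has $e_k\wedge(I-Q)$ for every projection $Q\in\cR$. We can therefore choose recursively orthogonal projections $q_k\le e_k$ of trace $1$. We have $\sum_kx^{(k)}q_k\cong\delta$, and for this $n$-tuple and $\alpha$ the operator $V=\sum_kq_k$ satisfies $d(V)\le\sum_j\psi_j(1)$. By \eqref{eq51} there is $\rho$ such that $\alpha\approx\delta\oplus\rho\cong\delta\oplus\delta\oplus\rho\approx\delta\oplus\alpha$. This is the first relation in \eqref{eq52}.

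For the second, put $P=P^0_\varphi(\alpha)$ and $\gamma=\alpha P$, and let $\ve>0$. Choose projections $P_k\uparrow P$ of finite trace and put $A_0=0$. By Lemma~2.1 in $P\cM P$, we can find recursively $A_k\in\cR$ with
\[
P_k\vee\operatorname{supp}A_{k-1}\le A_k\le P,\qquad|\partial A_k|\le2^{-k}\ve .
\]
Then $A_lA_k=A_k$ for $l>k$, and $A_k\uparrow P$. Put $F_k=\sin(\frac\pi2(A_k-A_{k-1}))\in\cR$. By functional calculus, $F_1^2+\dots+F_k^2=\sin^2(\frac\pi2A_k)$. Hence $\sum_kF_k^2=P$, while $\sum_k|\partial F_k|\le\pi\ve$ by \eqref{eq22}.

By the spectral theorem there are commuting hermitian $n$-tuples $\gamma^{(k)}$ in $P\cM P$, each with spectrum consisting of finitely many of the points $x^{(l)}$, such that
\[
\sum_j\|\gamma_j^{(k)}-\gamma_j\|\,|F_k|_{E_j}\le2^{-k}\ve .
\]
The eigenprojections of $\delta$ are infinite, so there are $v_k\in\cM$ with orthogonal ranges in the corner of $\delta$, such that $v_k^*v_k=P$ and $\delta_jv_k=v_k\gamma_j^{(k)}$. The strong sum $V=\sum_kv_kF_k$ satisfies $V^*V=P$ and
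\[
\delta_jV-V\gamma_j=\sum_kv_k\big((\gamma_j^{(k)}-\gamma_j)F_k+[\gamma_j,F_k]\big).
\]
Thus $d(V)\le(1+\pi)\ve$. By \eqref{eq51}, for each $m\ge1$ there is a compression $\rho_m$ of $\delta$ such that $\delta\approx\gamma\oplus\rho_m$ with error at most $2^{-m}$. Consequently
\[
\delta\cong\bigoplus_m\delta\approx\bigoplus_m(\gamma\oplus\rho_m)\cong\gamma\oplus\bigoplus_m(\gamma\oplus\rho_m)\approx\gamma\oplus\delta ,
\]
which is the second relation in \eqref{eq52}.\qed

\bigskip
The multiplicity need not be an integer. For every $c>0$ we can write $\cM=\cB(L_2([0,1]^n))\,\overline\otimes\,P\cM P$, where $P$ is a projection of trace $c$. Let $\alpha^c$ be the $n$-tuple of coordinate functions acting in the first factor, and let $B$ be the tensor product of the projection onto the constants with $P$. Then $T_B$ is onto and $T_B^*T_B=\chi_{[0,1]^n}\otimes B$, so $m_{\alpha^c}=c\,\chi_{[0,1]^n}$. As operators on $\cH$ the $\alpha^c$ are all unitarily equivalent, having Lebesgue spectrum of infinite multiplicity on the cube. By Theorem~5.2, no two of them are conjugate by a unitary of $\cM$ modulo $L_{n,1}(\cM)$.

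\end{document}
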